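\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\tmax}{T_{\rm max}}
\newcommand{\io}{\int_\Omega}
\newcommand{\avg}[2]{\left\langle #2\right\rangle_{#1}}

\begin{document}
\begin{center}
{\LARGE\bf Finite-time blow-up in the critical\\[2mm] Gierer--Meinhardt system}\\[12pt]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
{\bf Abstract.}
We study the Neumann problem for
\begin{align*}
 u_t&=d_1\Delta u-u+\frac{u^p}{v^q}+\sigma_1,\\
 \tau v_t&=d_2\Delta v-v+\frac{u^r}{v^s}+\sigma_2
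\end{align*}
with $q>s+1$ in the critical case $p-1=r$, which separates the known regimes of global existence and of blow-up. All spatially homogeneous solutions are global in this case. We show that global existence nevertheless fails whenever
\[
 rd_2<(s+1)\tau d_1 .
\]
Finite-time blow-up then occurs for an open set of initial data in every smooth bounded domain of $\R^N$ if $r<\frac2N$, and for an open set of radial data in balls of any dimension if $r<3$.
\end{quote}

\section{Introduction}
\subsection{Activator--inhibitor models}
Gierer and Meinhardt \cite{GM} explained biological pattern formation by the interplay of an autocatalytic activator $u$ and an inhibitor $v$ which the activator produces. With general exponents their model reads
\begin{equation}\label{gm}
 \begin{cases}
  u_t=d_1\Delta u-u+u^pv^{-q}+\sigma_1,\\[1mm]
  \tau v_t=d_2\Delta v-v+u^rv^{-s}+\sigma_2 &\quad\text{in }\Om\times(0,\infty),
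 \end{cases}
\end{equation}
where $d_1,d_2,\tau,q,r>0$, $p>1$ and $s,\sigma_1,\sigma_2\ge0$, and where one assumes $\frac{p-1}r<\frac q{s+1}$. The domain $\Om\subset\R^N$, $N\ge1$, is smooth and bounded, and we prescribe
\begin{equation}\label{data}
 \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Om,\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0
\end{equation}
with positive $u_0,v_0\in C^0(\Ombar)$.

Whether the inhibitor always prevents blow-up has been studied for four decades, mostly for $\sigma_2=0$. Global existence was shown for $(p,q,r,s)=(2,1,2,0)$ and $N\le3$ in \cite{Rothe}, for $\frac{p-1}r<\frac2{N+2}$ in \cite{MT}, and finally for
\[
 \frac{p-1}r<1
\]
in \cite{LCQ,Jiang}, without restrictions on $d_1$, $d_2$, $\tau$ or $N$. If $\frac{p-1}r>1$, already the kinetic system has solutions which blow up (\cite{NST}). The remaining case $\frac{p-1}r=1$ was pointed out as open in \cite{LN}. Sufficient conditions for global existence in certain critical situations were later given in \cite{LPS}.

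Blow-up of spatially inhomogeneous solutions has been found in singular limits of \eqref{gm}, namely in the shadow system $d_2=\infty$ (\cite{LN,DKZ}) and for a non-diffusing activator (\cite{KSZ}). For specially designed nonlinearities it is also known that diffusion can destroy the global solvability of a kinetic system (\cite{MNY,Weinberger,QS}).

\subsection{Coupled power functionals}
One of our tools also appears in the analysis of chemotaxis with singular sensitivity. Black, Lankeit and Mizukami \cite{BLM}, building on \cite{Winkler}, base their global existence proof on a functional of the form
\begin{equation}\label{functional}
 \io f^\alpha g^{-\beta}.
\end{equation}
For suitable exponents, all gradient terms in its derivative combine into a quadratic form of one sign. Such functionals are also familiar from the theory of \eqref{gm}, where $\io u^\alpha v^{-\beta}$ bounds the activator in terms of the inhibitor (\cite{MT,LCQ,Jiang}).

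We use \eqref{functional} for the opposite purpose. We exchange the roles of the two components and localize. As long as little inhibitor is produced, the resulting positive quantity decreases at a definite rate, which cannot go on for long.

\subsection{The critical case. Results of this work}
From now on let
\begin{equation}\label{crit}
 p-1=r\qquad\text{and}\qquad\kappa:=q-s-1>0 .
\end{equation}
Spatially homogeneous solutions then satisfy
\[
 \frac d{dt}\Big(\ln u+\frac\tau\kappa v^{-\kappa}\Big)\le\frac{\sigma_1}u+v^{-\kappa}.
\]
Since $u$ and $v$ decay at most exponentially, all of them are global. One might therefore expect the theorem of \cite{LCQ,Jiang} to extend to the critical case. Our main result shows that it does not.

\begin{thm}\label{main}
Assume \eqref{crit} and
\begin{equation}\label{slow}
 rd_2<(s+1)\tau d_1 .
\end{equation}
Suppose that either
\begin{itemize}
 \item[{\rm(i)}] $\Om\subset\R^N$ is any smooth bounded domain and $r<\frac2N$, or
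 \item[{\rm(ii)}] $\Om\subset\R^N$ is a ball and $r<3$.
\end{itemize}
Then for every $T_0>0$ there is a nonempty set of positive initial data for which the solution of \eqref{gm}, \eqref{data} has maximal existence time $\tmax\le T_0$ and satisfies
\[
 \limsup_{t\nearrow\tmax}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty .
\]
This set is open in $(C^0(\Ombar))^2$ in case {\rm(i)}, and open in the subspace of radial pairs in case {\rm(ii)}.
\end{thm}

We are not aware of an earlier example of blow-up under \eqref{crit} with $0<d_1,d_2<\infty$. Case (ii) covers quadratic and cubic autocatalysis in all dimensions, for instance $(p,q,r,s)=(3,2,2,0)$ with $2d_2<\tau d_1$. Condition \eqref{slow} holds for any $d_1,d_2$ if $\tau$ is large. If $r<s+1$, it also admits equal diffusion rates $d_1=d_2/\tau$. We make no assertion about blow-up for $r\ge3$ or when \eqref{slow} fails.

The data in Theorem \ref{main} have a low inhibitor level. The following simple complement, obtained by the standard use of \eqref{functional}, shows that some such feature is needed in general.

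\begin{prop}\label{prop}
Assume \eqref{crit}. There is $v_*>0$, depending only on $N,r,\kappa,d_1,d_2,\tau$, such that the solution of \eqref{gm}, \eqref{data} is global whenever $\sigma_2\ge v_*$ and $v_0\ge v_*$.
\end{prop}

\subsection{Main difficulties and plan of the paper}
In the kinetic system the inhibitor stops the activator after a finite amplification, although this amplification is large if $v_0$ is small. We therefore follow a front which keeps moving into territory with little inhibitor, and show that it would have to accelerate indefinitely. Its position is defined in Section \ref{sec:basic} in a way that does not single out a length scale.

Three points need attention. First, a pointwise large value at the front might belong to a spike of negligible mass. In Section \ref{sec:lower} we show that a fast front leaves a wide region of high activator concentration. Second, we have no pointwise control behind the front, and inhibitor produced there could overtake it. In Section \ref{sec:upper} we show that, under \eqref{slow}, the activator responsible for this production would arrive first. Comparisons of Gaussian tails with different diffusivities have been used to prove global existence in combustion models (\cite{HLV}; see \cite{Wang,DA} for recent results on these models). Third, these estimates hold only in the mean. This is enough for the functional \eqref{functional}, which in Section \ref{sec:blowup} forces the front to speed up. The mechanism is related to the blow-up phenomena of \cite{Fujita,BC} for the scalar equation $u_t=\Delta u+u^p$.

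\section{Basic properties and the position of the front}\label{sec:basic}
We start with local solvability.

\begin{lem}\label{lem:local}
Problem \eqref{gm}, \eqref{data} has a unique maximal positive solution
\[
 u,v\in C^0(\Ombar\times[0,\tmax))\cap C^{2,1}(\Ombar\times(0,\tmax)).
\]
It satisfies $v\ge e^{-t/\tau}\min v_0$, and it is radial if $\Om$ is a ball and the data are radial. If $\tmax<\infty$, then $u$ is unbounded as $t\nearrow\tmax$.
\end{lem}
\begin{proof}
The nonlinearities are smooth for $u,v>0$, so standard semilinear theory applies (see \cite{Rothe}). By comparison, $u\ge e^{-t}\min u_0$ and $v\ge e^{-t/\tau}\min v_0$. If $u$ is bounded on a finite interval, then so is $v$, and the solution can be continued.
\end{proof}

The next lemma is the localized counterpart of the computation in \cite[Lemma 2.3]{BLM}, for two diffusivities and without taxis.

\begin{lem}\label{lem:functional}
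Let $k_1,k_2,\beta>0$ and $\alpha>1$ satisfy
\begin{equation}\label{disc}
 (k_1+k_2)^2\alpha\beta<4k_1k_2(\alpha-1)(\beta+1).
\end{equation}
Then there is $C=C(k_1,k_2,\alpha,\beta)$ such that
\[
 \frac d{dt}\io\zeta^2f^\alpha g^{-\beta}
 \le\io\zeta^2f^\alpha g^{-\beta}\Big(\alpha\frac{f_t-k_1\Delta f}f-\beta\frac{g_t-k_2\Delta g}g\Big)+C\io|\na\zeta|^2f^\alpha g^{-\beta}
\]
for all $\zeta\in C^1(\Ombar)$ and all positive $f,g\in C^{2,1}$ with $\partial_\nu f=\partial_\nu g=0$.
\end{lem}
\begin{proof}
Put $\Phi=f^\alpha g^{-\beta}$, $X=\na f/f$ and $Y=\na g/g$. Integration by parts gives
\begin{align*}
 \io\zeta^2\Phi\Big(\alpha k_1\frac{\Delta f}f-\beta k_2\frac{\Delta g}g\Big)
 =-\io\zeta^2\Phi\,\mathcal Q(X,Y)-2\io\zeta\Phi\,\na\zeta\cdot(\alpha k_1X-\beta k_2Y),
\end{align*}
where
\[
 \mathcal Q(X,Y)=k_1\alpha(\alpha-1)|X|^2-(k_1+k_2)\alpha\beta\,X\cdot Y+k_2\beta(\beta+1)|Y|^2 .
\]
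By \eqref{disc} this form is positive definite, and Young's inequality completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop}}]
Take $k_1=d_1$, $k_2=d_2/\tau$, $\alpha=\max\{2,Nr\}$ and $\beta=2k_1k_2/(k_1+k_2)^2$, so that \eqref{disc} holds. Let $v_*=(\tau\alpha/\beta)^{1/\kappa}$. By comparison $v\ge v_*$. Lemma \ref{lem:functional} with $\zeta\equiv1$ shows that $\Phi=u^\alpha v^{-\beta}$ satisfies
\[
 \frac d{dt}\io\Phi\le\io\Phi\,\frac{u^r}{v^q}\Big(\alpha-\frac\beta\tau v^\kappa\Big)+\frac\beta\tau\io\Phi+\alpha\sigma_1\io u^{\alpha-1}v^{-\beta}\le C+C\io\Phi .
\]
Since $q\ge\beta r/\alpha$, we have $u^rv^{-q}\le C\Phi^{r/\alpha}$. Hence $u^rv^{-q}$ is bounded in $L^N(\Om)$ on finite time intervals. On such intervals the variation-of-constants formula gives
\[
 \|u(\cdot,t)\|_{L^\infty(\Om)}\le C+C\int_0^t(t-t')^{-1/2}\|u(\cdot,t')\|_{L^\infty(\Om)}\,dt',
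\]
and $u$ is bounded by the singular Gronwall lemma.
\end{proof}

For the rest of the paper we work under the hypotheses of Theorem \ref{main}. After dilating $\Om$ by the factor $d_1^{-1/2}$ and substituting $u=\delta^{q/r}n$, $v=\delta w$ with some $\delta>0$, the system becomes
\begin{equation}\label{nw}
 \begin{cases}
  n_t=\Delta n-n+n^{1+r}w^{-q}+\sigma_n,\\[1mm]
  w_t=b\Delta w-\frac1\tau w+F+\sigma_w,\qquad F:=\eps\,n^rw^{-s},
 \end{cases}
\end{equation}
where
\[
 b=\frac{d_2}{\tau d_1},\qquad \eps=\frac{\delta^\kappa}\tau,\qquad \sigma_n=\sigma_1\delta^{-q/r},\qquad\sigma_w=\frac{\sigma_2}{\tau\delta}.
\]
Thus $\eps$ can be made arbitrarily small. With $\gamma:=\frac r{s+1}$, condition \eqref{slow} reads $\gamma b<1$. We fix $\eta\in(0,\frac14)$ such that
\begin{equation}\label{eta}
 \frac\gamma{1-2\eta}<\frac1{b(1+\eta)^2}.
\end{equation}

To treat both cases together, we introduce a coordinate $\xi\in\R^m$, a weight $\omega$ and a length $D$.
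\begin{itemize}
 \item In case (i) we choose $x^*$ and $D>0$ with $x^*+[-8D,8D]^N\subset\Om$, and put $m=N$, $\xi=x-x^*$ and $\omega\equiv1$.
 \item In case (ii), with $\Om=B_R(0)$, all functions are radial. We put $m=1$, $D=\frac R{16}$, $\xi=|x|-\frac R2$ and $\omega=(\frac R2+\xi)^{N-1}$.
\end{itemize}
In both cases $r<1+\frac2m$. On $G:=\{|\xi|\le4D\}$ we regard functions of $x$ as functions of $\xi$. There $\omega$ is smooth and positive, $\Delta=\omega^{-1}\na_\xi\cdot(\omega\na_\xi)$, and $dx$ corresponds to a constant multiple of $\omega\,d\xi$. We write $\avg Ef$ for the unweighted mean of $f$ over $E\subset\R^m$. Unless stated otherwise, constants $C$ depend neither on $\delta$ nor on the initial data.

Let $P$ be the kernel of the Neumann heat semigroup in these coordinates, so that $(e^{t\Delta}f)(\xi)=\int_GP(t,\xi,\xi')f(\xi')\,d\xi'$ for $\xi\in G$ and $f$ supported in $G$.

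\begin{lem}\label{lem:kernel}
There are $t_P\in(0,1]$ and $C>0$ such that for $0<t\le t_P$ and $\xi,\xi'\in G$,
\[
 \frac1C\,t^{-\frac m2}\exp\Big(-\frac{|\xi-\xi'|^2}{4t}\Big)\le P(t,\xi,\xi')\le C\,t^{-\frac m2}\exp\Big(-\frac{|\xi-\xi'|^2}{4(1+\eta)t}\Big).
\]
\end{lem}
\begin{proof}
For $t\le1$, the Neumann heat kernel of a smooth bounded domain is at most $Ct^{-N/2}\exp(-\frac{|x-x'|^2}{4(1+\eta)t})$ by \cite[Theorem 3.2.9]{Davies}.

In case (i) it dominates the Dirichlet kernel of $x^*+(-8D,8D)^N$. By the method of images, the latter is at least half of the free Gaussian on $G\times G$ for small $t$.

In case (ii) the Neumann kernel dominates the free Gaussian, because the outer normal derivative of the Gaussian is nonpositive on the boundary of a convex domain. It remains to integrate both bounds over spheres. For this we use $|\rho e-\rho'e'|^2=(\rho-\rho')^2+\rho\rho'|e-e'|^2$ for unit vectors $e,e'$, and $\rho,\rho'\in[\frac R4,\frac{3R}4]$.
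\end{proof}

The following gain of integrability for supersolutions goes back to Moser \cite{Moser}.

\begin{lem}\label{lem:moser}
Let $0<\vartheta<1+\frac2m$. There is $C>0$ with the following property. Let $\lambda\in(0,1]$, let $E$ be a cube of side $\sqrt\lambda$ whose concentric triple $3E$ lies in $G$, and let $J\subset[0,\tmax)$ be a compact interval with $|J|\le\lambda$. Then for $f\in\{n,w\}$,
\[
 \frac1\lambda\int_J\avg E{f^\vartheta}dt\le C\Big(\max_{t\in J}\avg{3E}{f(\cdot,t)}\Big)^\vartheta .
\]
\end{lem}
\begin{proof}
We only use that $f>0$ and $f_t\ge k\Delta f-k'f$ with fixed $k,k'>0$. By scaling we may assume that $\lambda=1$ and that the maximum on the right equals $1$. Choose $a\in(0,1)$ so close to $1$ that $a+\frac2m\ge\max\{\vartheta,1\}$, and let $\zeta\in C_0^\infty(3E)$ equal $1$ on $E$. Testing by $f^{a-1}\zeta^2\omega$ gives
\[
 \frac1a\frac d{dt}\int f^a\zeta^2\omega\ge\frac{k(1-a)}2\int f^{a-2}|\na f|^2\zeta^2\omega-C\int_{3E}f^a .
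\]
Since $\int_{3E}f^a\le C$ on $J$, we obtain $\int_J\|f^{a/2}\|_{W^{1,2}(E)}^2\le C$. The Gagliardo--Nirenberg inequality
\[
 \int_Ef^{a+\frac2m}\le C\|f^{a/2}\|_{W^{1,2}(E)}^2\Big(\int_Ef\Big)^{\frac2m}
\]
and H\"older's inequality now yield the claim.
\end{proof}

We turn to the front. Fix a smooth function $\chi$ on $[0,\infty)$ with $0\le\chi'\le1$ which equals the identity on $[0,2D]$ and is constant on $[3D,\infty)$. Let $\psi=\chi(|\xi|)$ on $G$, extended by that constant to $\Ombar$. We define
\[
 h:=n^{-\frac r2},\qquad Z(t):=\max_{\Ombar\times[0,t]}(\psi-h).
\]
The function $Z$ is continuous, nondecreasing and locally Lipschitz on $(0,\tmax)$. By definition,
\begin{equation}\label{ahead}
 n^r(x,t)\le\big(\psi(x)-Z(t)\big)^{-2}\qquad\text{whenever }\psi(x)>Z(t).
\end{equation}
Given $\delta$, we fix $t_*\in(0,T_0]$ with
\[
 4(1+b)t_*\le t_P,\qquad 2mt_*\le D^2,\qquad e^{-t_*/\tau}\ge\tfrac12,\qquad\sigma_wt_*\le\tfrac12 .
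\]
All remaining lemmas concern solutions satisfying
\begin{equation}\label{standing}
 1\le w(\cdot,0)\le2,\qquad Z(0)\le\frac D4,\qquad\tmax>t_*,
\end{equation}
and only times in $[0,t_*]$ are considered for $n$ and $w$. In particular,
\[
 w\ge\tfrac12\qquad\text{and}\qquad w^{-q}\le K:=2^q .
\]

Let $C_0:=1+\frac2r+\frac{rK}2$, and let $\Theta\ge4C_0$ be a parameter to be fixed later. To a speed $c>0$ we associate the length
\[
 \ell:=\frac\Theta c .
\]
We call $t_0\in(0,t_*]$ \emph{$c$-fast} if $\frac D2\le Z(t_0)\le D$ and if, with $t_-:=\max\{t_0-\ell^2,0\}$,
\begin{align}
 &Z(t_0)-Z(t)\ge c(t_0-t)\quad\text{for all }t\in[t_-,t_0],\label{F1}\\
 &\int_0^{t_-}\frac{dt}{(Z(t_0)-Z(t))^2}\le1 .\label{F2}
\end{align}
The phrase \emph{for large $c$} refers to a threshold which may depend on $\delta$, $\Theta$ and the other parameters, but not on $t_0$ or the initial data. We always take $c$ so large that $(\Theta+1)\ell\le\frac D4$.

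\begin{lem}\label{lem:touch}
For large $c$ and every $c$-fast $t_0$ there is $\xi_0\in G$ with $Z(t_0)\le|\xi_0|\le Z(t_0)+\ell$ such that
\[
 h(\xi_0,t_0)\le\frac{2C_0}c\qquad\text{and}\qquad h(\xi_0+\ell y,t_-)\ge(\Theta-|y|)\ell\quad\text{for }|y|\le\Theta .
\]
\end{lem}
\begin{proof}
By \eqref{F1}, the maximum defining $Z(t_0)$ is attained at time $t_0$, say at $x_0$. For $t\in[t_-,t_0]$ we have $\psi(x_0)-h(x_0,t)\le Z(t_0)-c(t_0-t)$, and hence $-h_t(x_0,t_0)\ge c$.

Since $\psi(x_0)\ge\frac D2$, the function $\psi$ is smooth near $x_0$. At $(x_0,t_0)$ we thus have $\na h=\na\psi$, $\Delta h\ge\Delta\psi$ and $h\le\psi$. This is also true if $x_0\in\partial\Om$, because $\partial_\nu(\psi-h)=0$. By \eqref{nw}, at this point
\[
 c\le-h_t=-\Delta h+\Big(1+\frac2r\Big)\frac{|\na h|^2}h+\frac r2\Big(\frac{w^{-q}}h-h+\sigma_nh^{1+\frac2r}\Big)\le\frac{C_0}h+C(1+\sigma_n).
\]
For large $c$ this gives $h(x_0,t_0)\le\frac{2C_0}c\le\ell$. Therefore $\psi(x_0)\le Z(t_0)+\ell<2D$, so that $\psi(x_0)=|\xi_0|$ for $\xi_0:=\xi(x_0)$.

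Finally, $Z(t_-)\le Z(t_0)-\Theta\ell$. If $t_0\ge\ell^2$ this is \eqref{F1}, since $c\ell^2=\Theta\ell$. Otherwise it follows from $Z(0)\le\frac D4$. Now $h(\cdot,t_-)\ge\psi-Z(t_-)$ yields the second estimate.
\end{proof}

At a $c$-fast time we use the rescaled functions
\[
 U(y,\theta)=\ell^{\frac2r}n(\xi_0+\ell y,t_0+\ell^2\theta),\qquad W(y,\theta)=w(\xi_0+\ell y,t_0+\ell^2\theta),\qquad|y|\le\Theta .
\]
With $\tilde\omega(y)=\omega(\xi_0+\ell y)/\omega(\xi_0)$ and $\mathcal L=\tilde\omega^{-1}\na\cdot(\tilde\omega\na)$, they solve
\begin{equation}\label{UW}
 \begin{cases}
  U_\theta=\mathcal LU-\ell^2U+U^{1+r}W^{-q}+\ell^{2+\frac2r}\sigma_n,\\[1mm]
  W_\theta=b\mathcal LW-\frac{\ell^2}\tau W+\eps U^rW^{-s}+\ell^2\sigma_w .
 \end{cases}
\end{equation}
The parameter $\eps$ is unchanged by this rescaling, precisely because $p-1=r$. For large $c$ we have $\frac12\le\tilde\omega\le2$ and $|\na\tilde\omega|\le C\ell$. With $\theta_-:=(t_--t_0)/\ell^2\in[-1,0)$, Lemma \ref{lem:touch} states that
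\begin{equation}\label{jump}
 U(0,0)\ge\Big(\frac\Theta{2C_0}\Big)^{\frac2r}\qquad\text{and}\qquad U(y,\theta_-)\le(\Theta-|y|)^{-\frac2r}\quad\text{for }|y|<\Theta .
\end{equation}

\section{Lower bounds for $n$}\label{sec:lower}
The aim of this section is to convert \eqref{jump} into a lower bound on a wide cube. It will be important that the bound does not deteriorate with the width. We put $a_1:=\frac12e^{-K-2}$ and $a_0:=\frac{a_1}{2e}$.

\begin{lem}\label{lem:seed}
For every integer $\Lambda\ge4$ there is $\Theta\ge\max\{4C_0,4\sqrt m\Lambda\}$ such that, for large $c$ and every $c$-fast $t_0$, some cube $I\subset\{|y|\le\frac\Theta2\}$ of side $\Lambda$ satisfies
\[
 U(y,\theta)\ge a_0e^{-\theta}\qquad\text{for all }y\in I\text{ and }1\le\theta\le\frac{t_*-t_0}{\ell^2}.
\]
\end{lem}

This is the only remaining step in which the two cases of Theorem \ref{main} need different arguments.

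\subsection{The case of a general domain and $r<\frac2N$}
Here a high value of $U$ entails a large mass. We use a point selection of the kind common in universal blow-up estimates (cf.\ \cite{PQS}).

\begin{proof}[Proof of Lemma \ref{lem:seed} in case {\rm(i)}]
Let $(y',\theta')$ maximize $(1-|y|)^{2/r}U$ over $\overline{B_1}\times[\theta_-,0]$. Put $A:=U(y',\theta')$ and $\rho:=A^{-r/2}$. By \eqref{jump},
\[
 A\ge(1-|y'|)^{\frac2r}A\ge\Big(\frac\Theta{2C_0}\Big)^{\frac2r}\ge2^{\frac2r},
\]
so that $\rho\le\frac12(1-|y'|)$. By maximality, $U^r\le4\rho^{-2}$ in $B_\rho(y')\times[\theta_-,\theta']$.

Since $U(\cdot,\theta_-)\le1$ in $B_1$, we may extend $f:=\max\{U,1\}$ by $1$ to $\theta<\theta_-$. For large $c$, this function satisfies $f_\theta\le\Delta f+(4K+1)\rho^{-2}f$ weakly in $Q:=B_\rho(y')\times(\theta'-\rho^2,\theta']$. The mean value inequality for subsolutions gives
\[
 A\le C\rho^{-N-2}\iint_Qf\le C+C\rho^{-N}M,\qquad M:=\max_{\theta\in[\theta_-,0]}\int_{B_1}U(\cdot,\theta).
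\]
If $\Theta$ is large, it follows from $r<\frac2N$ that
\[
 M\ge\frac1CA^{1-\frac{Nr}2}\ge\frac1C\Theta^{\frac2r-N}.
\]
Let $I=[-\frac\Lambda2,\frac\Lambda2]^N$. From $n_t\ge\Delta n-n$ and Lemma \ref{lem:kernel} we obtain
\[
 U(y,\theta)\ge\frac1C\,\Theta^{\frac2r-N}(\theta+1)^{-\frac N2}e^{-(\sqrt N\Lambda+1)^2/4}\qquad\text{for }y\in I,\ \theta\ge1,
\]
with $C$ independent of $\Theta$. The claim follows on taking $\Theta$ large.
\end{proof}

\subsection{The radial case}
In one effective dimension, a superlevel set which travels a long distance has to pass over every point in between.

\begin{proof}[Proof of Lemma \ref{lem:seed} in case {\rm(ii)}]
Choose $\Theta\ge\max\{4C_0,4\Lambda\}$ with $(\Theta-2\Lambda)^{-2/r}\le a_1$. In the rectangle $[-2\Lambda,2\Lambda]\times[\theta_-,0]$ consider $\hat U:=e^{-(K+2)\theta}U$. By \eqref{jump}, $\hat U(0,0)\ge1$, and $\hat U\le\frac12$ at the bottom. Let $O$ be the component of $\{\hat U>\frac12\}$ containing $(0,0)$. Then $U>a_1$ on $O$, and $\hat U=\frac12$ on $\overline O\setminus O$.

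We claim that $O$ meets one of the lateral sides. Suppose not, and take a point of $\overline O\cap\{\hat U\ge\frac34\}$ with minimal $\theta$. It belongs to $O$, so it lies neither on the bottom nor on the lateral sides. At this point $\hat U=\frac34$, $\mathcal L\hat U\le0$ and $\hat U_\theta\ge0$. Also $a_1<U<1$ there. If $c$ is so large that $\ell^{2+2/r}\sigma_n\le a_1$, then \eqref{UW} gives
\[
 \hat U_\theta\le(K+1)\hat U-(K+2)\hat U<0,
\]
a contradiction.

Hence there is $y_1\in\{-2\Lambda,0\}$ such that, with $S:=[y_1,y_1+2\Lambda]$, some path $\mathcal C\subset S\times[\theta_-,0]$ joins the two lateral sides of this smaller rectangle and satisfies $U>a_1$ along its length. Let
\[
 \varphi(y,\theta):=a_1e^{-\theta-1}\sin^2\big(k(y-y_1)\big),\qquad k:=\frac\pi{2\Lambda}\le\frac\pi8 .
\]
Young's inequality gives $\mathcal L\varphi\ge-\big(2k^2+\frac12(\tilde\omega'/\tilde\omega)^2\big)\varphi$. For large $c$ we therefore have
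\begin{equation}\label{sub}
 (\partial_\theta-\mathcal L+\ell^2)(\varphi-U)\le0\qquad\text{for }y\in S,\ \theta>\theta_- .
\end{equation}
Suppose that $\varphi>U$ at some $(y',\theta')$ with $y'\in S$ and $\theta'\ge1$. Let $O'$ be the component of $\{\varphi>U\}$ in $S\times[\theta_-,\theta']$ containing this point. It avoids the lateral sides, where $\varphi=0$, and it avoids $\mathcal C$, because $\varphi\le a_1$. Every path from the top to the bottom of a rectangle meets every path joining the lateral sides. So $O'$ avoids the bottom as well.

The positive maximum of $\varphi-U$ over $\overline{O'}$ is thus attained at a point of $O'$ off the parabolic boundary. There the left-hand side of \eqref{sub} is positive, which is impossible. Hence $U\ge\varphi$ for $\theta\ge1$, and we take for $I$ the middle half of $S$.
\end{proof}

\section{Upper bounds for $w$}\label{sec:upper}
We now show that the inhibitor stays small near a fast front unless the front accelerates. The first step estimates the inhibitor produced in a parabolic cell by a single later value of the activator.

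\begin{lem}\label{lem:cell}
Let $0<\lambda\le2t_*$ and $|\xi_*|\le2D$. Let $J\subset[0,t_*]$ be a compact interval with $|J|\le\lambda$, and let $t^\circ\le t_*$ satisfy $(1-2\eta)\lambda\le t^\circ-t\le2\lambda$ for all $t\in J$. If $j\in\mathbb Z^m$ and $E:=\xi_*+\sqrt\lambda\,(j+[0,1]^m)$ meets $\{|\xi|\le2D\}$, then
\[
 \int_J\int_EF\,d\xi\,dt\le C\lambda^{\frac m2}\big(\eps\lambda\,n^r(\xi_*,t^\circ)\big)^{\frac1{s+1}}\exp\Big(\frac{\gamma(|j|+2\sqrt m)^2}{4(1-2\eta)}\Big).
\]
\end{lem}
\begin{proof}
Since $m\lambda\le D^2$, we have $3E\subset G$. From $n_t\ge\Delta n-n$ and the lower bound in Lemma \ref{lem:kernel},
\[
 \max_{t\in J}\avg{3E}{n(\cdot,t)}\le H:=Cn(\xi_*,t^\circ)\exp\Big(\frac{(|j|+2\sqrt m)^2}{4(1-2\eta)}\Big).
\]
As $r<1+\frac2m$, Lemma \ref{lem:moser} gives $\int_J\int_En^r\le C\lambda^{1+m/2}H^r$.

Let $\tilde w\ge0$ solve $\tilde w_t=b\Delta\tilde w-\frac1\tau\tilde w+F\mathbf 1_{E\times J}$ in $\Om\times(0,\infty)$, with Neumann conditions and zero initial value. Then $\tilde w\le w$ on $J$, so that $\tilde w^sF\le\eps n^r$ there. Testing by $\tilde w^s$ shows that
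\[
 \io\tilde w^{s+1}(\cdot,t)\le C\eps\int_J\int_En^r\le C\eps\lambda^{1+\frac m2}H^r\qquad\text{for all }t>0 .
\]
On the other hand, at the time $\max J+\lambda$, Lemma \ref{lem:kernel} gives $\tilde w\ge C^{-1}\lambda^{-m/2}\int_J\int_EF$ throughout $E$. Combining these estimates, we find
\[
 \Big(\lambda^{-\frac m2}\int_J\int_EF\Big)^{s+1}\le C\eps\lambda H^r. \qedhere
\]
\end{proof}

The Gaussian factor in this estimate grows with the distance. By \eqref{eta}, it is outweighed by the decay of the inhibitor's heat kernel.

\begin{lem}\label{lem:shield}
For all $T\ge1$ and $\Theta\ge4C_0$ there are $\eps_1=\eps_1(T,\Theta)>0$ and $C_*=C_*(T,\Theta)$ such that the following holds for $\eps\le\eps_1$ and large $c$. If $t_0$ is $c$-fast, $t_0+3T\ell^2\le t_*$ and
\begin{equation}\label{noacc}
 Z(t_0+3T\ell^2)\le Z(t_0)+99T\Theta\ell,
\end{equation}
then for all $\theta\in[0,T]$ and all unit cubes $Q\subset\{|y|\le\Theta\}$,
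\[
 \avg Q{U(\cdot,\theta)}\le C_*\qquad\text{and}\qquad\avg Q{W(\cdot,\theta)}\le3 .
\]
\end{lem}
\begin{proof}
In this proof, constants may depend on $T$ and $\Theta$. We put
\[
 t_1:=t_0+T\ell^2,\qquad t_2:=t_0+3T\ell^2,\qquad\xi_*:=\big(Z(t_0)+(99T\Theta+1)\ell\big)\frac{\xi_0}{|\xi_0|}.
\]
For large $c$ we have $|\xi_*|\le2D$. The cube $E:=\xi_0+\ell Q$ lies within distance $C\ell$ of $\xi_*$.

\emph{Step 1: the distance from the front.} The function $\Gamma(t):=|\xi_*|-Z(t)$ is nonincreasing, and $\Gamma\ge\ell$ on $[0,t_2]$ by \eqref{noacc}. Together with \eqref{F2}, this gives
\begin{equation}\label{Gamma}
 \int_0^{t_2}\Gamma^{-2}\le B:=2+3T .
\end{equation}
By \eqref{ahead} and monotonicity,
\begin{equation}\label{obs}
 n^r(\xi_*,t_2)\le\ell^{-2}\qquad\text{and}\qquad n^r(\xi_*,t)\le\Gamma^{-2}(t)\le\frac B{t_2-t}\quad\text{for }0\le t<t_2 .
\end{equation}
For $t\in[t_0,t_1]$ we have $2T\ell^2\le t_2-t\le3T\ell^2$. Lemma \ref{lem:kernel} therefore shows that $\avg E{n(\cdot,t)}\le Cn(\xi_*,t_2)\le C\ell^{-2/r}$, which is the assertion on $U$.

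\emph{Step 2: production ahead of the front.} Write $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to $\{\psi\ge Z(t)+\frac12\Gamma(t)\}$. By \eqref{ahead}, $F_1\le2^{s+2}\eps\Gamma^{-2}$. Hence for $t\in[t_0,t_1]$,
\begin{equation}\label{duhamel}
 w(\cdot,t)\le\frac52+2^{s+2}B\eps+w_2(\cdot,t),\qquad w_2(\cdot,t):=\int_0^te^{b(t-t')\Delta}F_2(\cdot,t')\,dt'.
\end{equation}
Wherever $F_2(\cdot,t)\ne0$, we have $\psi<|\xi_*|-\frac12\Gamma(t)$, and thus
\begin{equation}\label{support}
 |\xi|<2D\qquad\text{and}\qquad|\xi-\xi_*|>\tfrac12\Gamma(t).
\end{equation}

\emph{Step 3: the remaining production.} Let $\lambda_i:=2T\ell^2(1+\eta)^i$ and
\[
 J_0:=[t_1-\lambda_0,t_1]\cap[0,\infty),\qquad J_i:=[t_1-\lambda_i,t_1-\lambda_{i-1}]\cap[0,\infty)\quad(i\ge1).
\]
We only consider those $i$ with $J_i\ne\emptyset$, and for these $\lambda_i\le2t_*$. Let $E_{ij}:=\xi_*+\sqrt{\lambda_i}\,(j+[0,1]^m)$. We apply Lemma \ref{lem:cell} with $t^\circ=t_2$ if $i=0$, and with $t^\circ=t_1-\eta\lambda_i$ if $i\ge1$. In both cases $\lambda_in^r(\xi_*,t^\circ)\le B/\eta$ by \eqref{obs}, so that
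\begin{equation}\label{cellmass}
 \int_{J_i}\int_{E_{ij}}F_2\le C\eps^{\frac1{s+1}}\lambda_i^{\frac m2}\exp\Big(\frac{\gamma(|j|+2\sqrt m)^2}{4(1-2\eta)}\Big).
\end{equation}

Let $t\in[t_0,t_1]$ and $t'\in J_i$ with $t'<t$. Then $t-t'\le\lambda_i$, and the distance between $E$ and $E_{ij}$ is at least $\sqrt{\lambda_i}\,(|j|-C)$. For $\xi'\in E_{ij}\cap G$, Lemma \ref{lem:kernel} yields
\begin{equation}\label{transport}
 \avg E{P(b(t-t'),\cdot,\xi')}\le C\lambda_i^{-\frac m2}\exp\Big(-\frac{(|j|-C)_+^2}{4b(1+\eta)^2}\Big).
\end{equation}
For $i\ge1$ this is immediate from $t-t'\ge\lambda_i/4$. For $i=0$ we split the exponent according to $\frac1{1+\eta}=\frac1{(1+\eta)^2}+\frac\eta{(1+\eta)^2}$, integrate the second Gaussian factor over $\R^m$, and use $\lambda_0=2T\ell^2$.

By \eqref{eta}, the product of the right-hand sides of \eqref{cellmass} and \eqref{transport} is at most $C\eps^{1/(s+1)}e^{-c_1|j|^2}$ with some $c_1>0$. Thus $J_0$ contributes at most $C\eps^{1/(s+1)}$ to $\avg E{w_2(\cdot,t)}$.

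For $i\ge1$ put $\Gamma_i:=\Gamma(t_1-\lambda_{i-1})$. By \eqref{support}, only cells with $2(|j|+\sqrt m)\sqrt{\lambda_i}\ge\Gamma_i$ contribute. The contribution of $J_i$ is therefore at most
\[
 C\eps^{\frac1{s+1}}\sum_{j\in\mathbb Z^m}\frac{4(|j|+\sqrt m)^2\lambda_i}{\Gamma_i^2}\,e^{-c_1|j|^2}\le C\eps^{\frac1{s+1}}\frac{\lambda_i}{\Gamma_i^2}\le C\eps^{\frac1{s+1}}\int_{J_{i-1}}\Gamma^{-2}.
\]
In the last step we used that $\Gamma\le\Gamma_i$ on $J_{i-1}$ and $|J_{i-1}|\ge\eta\lambda_i/4$. Summing over $i$ and using \eqref{Gamma}, we arrive at $\avg E{w_2(\cdot,t)}\le C\eps^{1/(s+1)}$. For small $\eps_1$, the assertion on $W$ now follows from \eqref{duhamel}.
\end{proof}

\section{Unboundedness of $n$}\label{sec:blowup}
The functional $\int W^\alpha U^{-\beta}$ shows that the conclusions of Lemmas \ref{lem:seed} and \ref{lem:shield} cannot hold together. Hence \eqref{noacc} must fail.

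\begin{lem}\label{lem:acc}
There are $T$, $\Theta$ and $\delta$ such that the following holds for large $c$, with $\mathcal T:=3T\ell^2$. If $t_0$ is $c$-fast and $t_0+\mathcal T\le t_*$, then
\[
 Z(t_0+\mathcal T)\ge Z(t_0)+33\,c\,\mathcal T .
\]
\end{lem}
\begin{proof}
Fix $\alpha>1$ such that both $\alpha$ and $\vartheta:=r+\alpha-1$ are smaller than $1+\frac2m$. Then fix $\beta\in(0,\min\{r,\frac{\alpha r}q\})$ so small that \eqref{disc} holds with $k_1=b$ and $k_2=1$. The integers $T\ge3$ and $\Lambda\ge4$ will be chosen below. Let $\Theta$ correspond to $\Lambda$ by Lemma \ref{lem:seed}, and let $\eps\le\eps_1(T,\Theta)$.

Suppose that the assertion fails for some $c$-fast $t_0$. Since $33c\mathcal T=99T\Theta\ell$, condition \eqref{noacc} then holds. Let $I$ be the cube from Lemma \ref{lem:seed}. We divide it into unit cubes, whose triples lie in $\{|y|\le\Theta\}$. Lemmas \ref{lem:shield} and \ref{lem:moser} give
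\begin{equation}\label{moments}
 \int_k^{k+1}\avg I{W^\alpha+W^\vartheta}d\theta\le C_1,\qquad\int_k^{k+1}\avg I{U^\vartheta}d\theta\le C_1C_*^\vartheta\qquad\text{for }k=1,\dots,T-1 .
\end{equation}
The constant $C_1$, like $C$ and $C_2$ below, is independent of $T$, $\Lambda$, $\Theta$ and $\delta$.

Take $\zeta\in C_0^\infty(I)$ with $0\le\zeta\le1$ and $|\na\zeta|\le C/\Lambda$ which equals $1$ on the concentric cube of side $\Lambda/2$. We define
\[
 d\mu:=\frac{\zeta^2\tilde\omega\,dy}{\int_I\zeta^2\tilde\omega\,dy},\qquad\Phi:=W^\alpha U^{-\beta},\qquad Y(\theta):=\int_I\Phi(\cdot,\theta)\,d\mu .
\]
The probability measure $\mu$ has density at most $2^{m+2}\Lambda^{-m}$. By Lemma \ref{lem:seed} and \eqref{moments}, there is $\theta_1\in[1,2]$ with
\[
 Y(\theta_1)\le Y_0:=2^{m+2}a_0^{-\beta}e^{2\beta}C_1 .
\]
In the rescaled variables, Lemma \ref{lem:functional} and \eqref{UW} give
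\[
 Y'\le-\beta\int_I\Phi\,U^rW^{-q}\,d\mu+\int_I\Phi\Big(\alpha\eps U^rW^{-s-1}+\frac{\alpha\ell^2\sigma_w}W+\beta\ell^2\Big)d\mu+\frac C{\Lambda^2}\avg I\Phi .
\]
Denote the sum of the last two terms by $\mathcal R(\theta)\ge0$. On $I\times[1,T]$ we have $W\ge\frac12$, $U^{-\beta}\le a_0^{-\beta}e^{\beta T}$ and $W^{\alpha-1}U^r\le W^\vartheta+U^\vartheta$. Hence \eqref{moments} implies
\begin{equation}\label{error}
 \int_1^T\mathcal R\le C_2Te^{\beta T}\Big(\Lambda^{-2}+\eps(1+C_*^\vartheta)+\ell^2(1+\sigma_w)\Big).
\end{equation}
For the first term we use $\frac{\alpha r}\beta\ge q$ to write
\[
 \Phi\,U^rW^{-q}=\Phi^{1-\frac r\beta}W^{\frac{\alpha r}\beta-q}\ge2^{-\frac{\alpha r}\beta}\Phi^{1-\frac r\beta}.
\]
The exponent $1-\frac r\beta$ is negative, so Jensen's inequality leads to
\begin{equation}\label{odi}
 Y'\le-c_2Y^{1-\frac r\beta}+\mathcal R\quad\text{on }[1,T],\qquad c_2:=\beta\,2^{-\frac{\alpha r}\beta}.
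\end{equation}

We now choose the parameters. As $Y_0$ and $c_2$ do not depend on them, we first fix an integer
\[
 T\ge2+\frac1{c_2}(Y_0+1)^{\frac r\beta}.
\]
Next we fix $\Lambda$ with $C_2Te^{\beta T}\Lambda^{-2}\le\frac13$. This determines $\Theta$, $\eps_1$ and $C_*$. Then we fix $\delta$ so small that $\eps\le\eps_1$ and $C_2Te^{\beta T}\eps(1+C_*^\vartheta)\le\frac13$. For large $c$, the right-hand side of \eqref{error} is at most $1$.

Consequently \eqref{odi} gives $Y\le Y_0+1$ on $[\theta_1,T]$. Inserting this into \eqref{odi}, we obtain
\[
 0<Y(T)\le Y_0+1-c_2(T-2)(Y_0+1)^{1-\frac r\beta}\le0,
\]
a contradiction.
\end{proof}

It remains to iterate. The front has to cover a long distance at each speed, measured on its own scale, so that \eqref{F2} is preserved.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Fix $T$, $\Theta$ and $\delta$ as in Lemma \ref{lem:acc}, and then $t_*$. For $k\ge0$ let
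\[
 z_k:=D-2^{-k-1}D,\qquad g_k:=z_{k+1}-z_k=2^{-k-2}D,\qquad\hat c_k:=4^k\hat c_0 .
\]
We choose $\hat c_0$ so large that Lemma \ref{lem:acc} applies to all $c\ge\hat c_0/2$ and that, with $t^\sharp:=g_0/\hat c_0$,
\begin{equation}\label{c0}
 g_0\hat c_0\ge192\,T\Theta^2\qquad\text{and}\qquad t^\sharp+3T\Big(\frac{2\Theta}{\hat c_0}\Big)^2\le t_* .
\end{equation}

\emph{Step 1: the initial data.} Consider all positive continuous data $(n_0,w_0)$, radial in case (ii), with
\begin{equation}\label{set}
 1<w_0<2\ \text{ in }\Ombar,\qquad\max_{\Ombar}\big(\psi-n_0^{-\frac r2}\big)<\frac D4,\qquad\int_{|\xi|<D/8}n_0\,d\xi>A .
\end{equation}
These conditions define an open set. It is nonempty for every $A$, since $n_0$ may be a small constant plus a large bump supported in $\{|\xi|<\frac D8\}$. By Lemma \ref{lem:kernel} and $n_t\ge\Delta n-n$, we can fix $A$ so large that $n(\xi,t^\sharp)\ge D^{-2/r}$ for $|\xi|=2D$ whenever $\tmax>t^\sharp$.

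Suppose that $\tmax>t_*$ for some data satisfying \eqref{set}. Then \eqref{standing} holds and $Z(t^\sharp)\ge D$. Hence the times $\hat t_k:=\min\{t\ge0: Z(t)=z_k\}$ all exist and lie in $(0,t^\sharp]$. We will show that
\begin{equation}\label{claim}
 \hat t_{k+1}-\hat t_k\le\frac{g_k}{\hat c_k}\qquad\text{for all }k\ge0 .
\end{equation}
For $k=0$ this follows from $\hat t_1\le t^\sharp$. Assume that it holds for all indices up to some $k$. Let $c:=\hat c_k/2$, with the associated $\ell$ and $\mathcal T$. By \eqref{c0},
\begin{equation}\label{small}
 g_kc\ge96\,T\Theta^2,\qquad\text{so that}\qquad c\ell^2\le\frac{g_k}2\quad\text{and}\quad\mathcal T\le\frac{g_k}{32c}.
\end{equation}

\emph{Step 2: record times are fast.} Call $t\in[\hat t_k,\hat t_{k+2}]$ a \emph{record} if
\[
 Z(t)\ge z_k+\frac{g_k}2\qquad\text{and}\qquad Z(t)-Z(t')\ge c(t-t')\quad\text{for all }t'\in[\hat t_k,t].
\]
We check that every record $t$ is $c$-fast. Clearly $\frac D2\le Z(t)\le D$. For $t'<\hat t_k$ we have $Z(t)-Z(t')\ge\frac{g_k}2\ge c\ell^2$, so \eqref{F1} holds.

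To verify \eqref{F2}, note that $Z(t)-Z(t')\ge\frac{g_0}2$ for $t'\le\hat t_0$, and that $Z(t)-Z(t')\ge\frac{g_{j+1}}2=\frac{g_j}4$ for $t'\in[\hat t_j,\hat t_{j+1}]$ with $j<k$. By the induction hypothesis, the integral in \eqref{F2} is at most
\[
 \frac{4t^\sharp}{g_0^2}+\sum_{j<k}\frac{16}{g_j\hat c_j}+\int_{\ell^2}^\infty\frac{d\lambda}{(c\lambda)^2}\le\frac{36}{g_0\hat c_0}+\frac1{\Theta^2}\le1 .
\]
Moreover $t+\mathcal T\le t_*$ by \eqref{c0}. Thus Lemma \ref{lem:acc} applies at every record.

\emph{Step 3: the induction step.} Let $\bar t_0$ maximize $Z(t)-ct$ over $[\hat t_k,\hat t_{k+1}]$. Then
\[
 Z(\bar t_0)\ge z_{k+1}-c(\hat t_{k+1}-\hat t_k)\ge z_k+\frac{g_k}2,
\]
so $\bar t_0$ is a record. Given a record $\bar t_i$ with $\bar t_i+\mathcal T<\hat t_{k+2}$, let $\bar t_{i+1}$ maximize $Z(t)-ct$ over $[\hat t_k,\bar t_i+\mathcal T]$. By Lemma \ref{lem:acc},
\[
 Z(\bar t_{i+1})-c\bar t_{i+1}\ge Z(\bar t_i)-c\bar t_i+32c\mathcal T .
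\]
Therefore $\bar t_{i+1}\in(\bar t_i,\bar t_i+\mathcal T]$ is again a record, and $Z(\bar t_{i+1})\ge Z(\bar t_i)+32c\mathcal T$.

Since $z_{k+2}-z_k-\frac{g_k}2=g_k$, this construction stops at an index $i_*$ with $32c\mathcal Ti_*\le g_k$ and $\bar t_{i_*}+\mathcal T\ge\hat t_{k+2}$. Using $\bar t_0\le\hat t_{k+1}$ and \eqref{small}, we conclude that
\[
 \hat t_{k+2}-\hat t_{k+1}\le(i_*+1)\mathcal T\le\frac{g_k}{16c}=\frac{g_{k+1}}{\hat c_{k+1}}.
\]
This proves \eqref{claim}.

By \eqref{claim}, the difference quotients of $Z$ over $[\hat t_k,\hat t_{k+1}]$ are at least $\hat c_k$, which tends to infinity. This contradicts the Lipschitz continuity of $Z$ on $[\hat t_0,t^\sharp]$. Hence $\tmax\le t_*\le T_0$ for all data satisfying \eqref{set}, and Lemma \ref{lem:local} shows that $u=\delta^{q/r}n$ is unbounded as $t\nearrow\tmax$.
\end{proof}

\end{document}
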